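\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{clm}{Claim}[section]
\newtheorem{fact}[clm]{Fact}

\begin{document}

\title[Locally large distance 2 Heegaard splittings]{A short proof of the Qiu--Zou theorem on locally large distance 2 Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Heegaard splitting of distance at least three forces a closed orientable 3-manifold to be hyperbolic, while one of distance two does not. Qiu and Zou showed that if a distance two splitting is locally large, then the manifold is hyperbolic or has a unique essential torus, which separates a hyperbolic piece from a small Seifert piece.

We give a shorter proof. All essential tori are pushed into one submanifold chosen in advance, and a Dehn filling reduces the hyperbolicity of its complement to the closed case. The only estimate needed for disks comes from a single surgery, which also lowers the constant in the hypothesis from 11 to 9.
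\end{abstract}

\maketitle

\noindent{\bf Keywords}: Heegaard Distance, Curve Complex, Hyperbolic 3-Manifold, Dehn Filling.

\section{Introduction}

Every closed orientable 3-manifold $M$ has a Heegaard splitting $V\cup_S W$ into two handlebodies. Haken \cite{Ha} showed that an essential sphere in $M$ can be detected from the disks of $V$ and $W$, and Casson and Gordon \cite{CG} used these disks to find incompressible surfaces. Call an essential simple closed curve in $S$ a \emph{meridian} of $V$ if it bounds a disk in $V$, and likewise for $W$. Hempel \cite{He} defined the distance of the splitting as the distance between the two sets of meridians in the curve complex of $S$. He proved that it is at most two when $M$ is toroidal or Seifert. By the work of Thurston \cite{Thu} and Perelman \cite{Pe}, distance at least three therefore implies hyperbolicity. At distance two there are hyperbolic, Seifert and toroidal examples \cite{He,Tho}, so a further condition is needed.

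Building on \cite{QZG}, Qiu and Zou \cite{QZ} proposed the following one. Let $S$ have genus at least two. A distance two splitting is \emph{locally large} if there is a non-separating curve $\gamma\subset S$ such that both $V$ and $W$ have meridians missing $\gamma$, and any two such meridians, one from each side, are at distance at least 11 in the curve complex of $S$ cut along $\gamma$. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{QZ}}]\label{thm1}
Let $M$ be a closed orientable 3-manifold with a locally large distance two Heegaard splitting. If $M$ is not hyperbolic, then it contains exactly one incompressible torus up to isotopy, and this torus cuts $M$ into a hyperbolic manifold and a small Seifert manifold.
\end{thm}

Here the Seifert piece fibers over a disk with two exceptional fibers. The non-hyperbolic case does occur \cite[Section 3]{QZ}.

The only earlier proof known to us is that of \cite{QZ}. We keep its starting point, that every geodesic realizing the distance passes through $\gamma$. Like it, we rely on geometrization, on the Moriah--Schultens classification \cite{MS}, and on the standard position of a torus relative to a strongly irreducible splitting. The proof becomes simpler in four places.

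(1) To show that the complement of the Seifert piece is hyperbolic, \cite{QZ} builds a Heegaard splitting of this bounded manifold, proves it strongly irreducible, and excludes essential annuli by a further projection estimate. We observe instead that the hypothesis survives when the Seifert piece is replaced by a solid torus, so the closed case applies.

(2) We do not count or match up the annuli into which $S$ cuts a torus. Every incompressible torus is moved into one fixed submanifold, and a single annulus on each side identifies that submanifold. This gives the Seifert piece and the uniqueness of the torus together.

(3) The Masur--Schleimer lemmas on compressible holes \cite[Section 11]{MSc}, which rest on sequences of boundary compressions, are replaced by one outermost arc argument.

(4) Seifert manifolds are excluded by exhibiting two curves. No distance estimate, reduction to genus two, or study of periodic monodromy \cite[Theorem 3.5]{He} is needed.

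Qiu and Zou also give a criterion for hyperbolicity, in terms of what they call domains and co-cores \cite[Theorem 1.4]{QZ}. Our proof yields such a criterion in the following form. Say that $\gamma$ is \emph{cabled} in $V$ if some disjoint disks missing $\gamma$ cut off from $V$ a solid torus which contains $\gamma$, and around which $\gamma$ winds at least twice.

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, $M$ fails to be hyperbolic exactly when $\gamma$ is cabled in both $V$ and $W$.
\end{thm}

Section \ref{sec2} contains the quoted results and the lemmas, and Section \ref{sec3} treats tori. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Some preliminary lemmas}\label{sec2}

Throughout, $M=V\cup_S W$ is closed and orientable, and $S$ has genus $g\geq2$. A \emph{curve} in a surface is a simple closed curve which is essential, that is, neither bounds a disk nor is parallel to the boundary. A splitting is \emph{irreducible} if $V$ and $W$ have no common meridian, and \emph{strongly irreducible} if every meridian of $V$ meets every meridian of $W$. An annulus in a handlebody is \emph{essential} if it is incompressible and not boundary parallel. It is standard that such an annulus is boundary compressible, and that the boundary compression gives an essential disk disjoint from it.

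We quote three results.

\begin{fact}[{\cite[Lemma 3.6]{He}; see also \cite{Ko}}]\label{torus}
If $V\cup_SW$ is strongly irreducible, then any incompressible torus in $M$ can be isotoped to meet each of $V$ and $W$ in a non-empty union of essential annuli.
\end{fact}

\begin{fact}[Geometrization \cite{Thu,Pe}]\label{geom}
Let $N$ be a compact orientable irreducible 3-manifold whose boundary is empty or an incompressible torus. Suppose that every incompressible torus in $N$ is boundary parallel. Then either the interior of $N$ has a complete hyperbolic metric of finite volume, or $N$ is Seifert fibered over a sphere or a disk.
\end{fact}

The restriction on the base is classical. The other Seifert manifolds satisfying the hypothesis fiber over a projective plane with at most one exceptional fiber, or over a M\"obius band with none. These also fiber over a sphere or a disk \cite[Chapter VI]{Ja}.

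\begin{fact}[{\cite[Theorem 0.1]{MS}, as described in \cite[Section 3]{He}}]\label{ms}
Let $M$ be Seifert fibered over an orientable base. Every irreducible splitting $V\cup_SW$ has one of the following forms.

\emph{Horizontal.} There is a once-holed subsurface $G\subset S$ of positive genus such that each of $V$ and $W$ is a product $G\times I$ with $G\times\{0\}=G$.

\emph{Vertical.} The base of a Seifert fibration $f$ of $M$ is divided into $U_V$, $U_W$ and $R$. Each of $U_V,U_W$ is a disjoint union of disks, each containing at most one singular point. The set $R$ is a disjoint union of $g-1$ squares without singular points, each with two opposite sides in $U_V$ and the other two in $U_W$. Writing $f^{-1}(R)=R\times\mathbb R/\mathbb Z$, we have
\[V=f^{-1}(U_V)\cup \bigl(R\times[0,\tfrac12]\bigr),\qquad W=f^{-1}(U_W)\cup \bigl(R\times[\tfrac12,1]\bigr).\]
Thus each handlebody consists of fibered solid tori joined by 1-handles, one over each square.
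\end{fact}

For a non-separating curve $\gamma\subset S$, let $F$ be $S$ cut along $\gamma$. It has positive genus and two boundary circles. Let $d_F$ be the distance in its curve complex, where two isotopy classes of curves are adjacent if they have disjoint representatives. For a curve $a\subset S$ transverse to $\gamma$, we write $a\cap F$ for $a$ cut along $\gamma$.

\begin{defn}\label{large}
A curve in $S$ is a \emph{middle curve} if it misses some meridian of $V$ and some meridian of $W$. A non-separating curve $\gamma$ is \emph{large} if

(1) $\gamma$ is not a meridian of $V$ or of $W$;

(2) $\gamma$ is a middle curve;

(3) $d_F(a,b)\geq9$ for all meridians $a$ of $V$ and $b$ of $W$ which miss $\gamma$.
\end{defn}

The curve $\gamma$ of a locally large distance two splitting is large. Indeed (2) and (3) hold by definition, and if (1) failed the distance would be at most one.

For an essential arc $x\subset F$, take a regular neighborhood of the union of $x$ and the boundary circles it meets. Since $F$ has positive genus, some circle of its frontier is essential in $F$. Let $\hat x$ be any such circle. For a curve $x\subset F$, put $\hat x=x$. The next lemma is a case of \cite[Lemma 2.2]{MM}, and we include a proof for completeness.

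\begin{lem}\label{proj}
If $x$ and $y$ are disjoint essential arcs or curves in $F$, then $d_F(\hat x,\hat y)\leq2$.
\end{lem}

\begin{proof}
Let $N$ be a regular neighborhood of the union of $x$, $y$ and the boundary circles they meet. Draw $\hat x$ and $\hat y$ inside $N$. We are done if $N$ is disconnected or has an essential frontier circle.

Otherwise $x$ and $y$ are arcs, $\chi(N)=-2$, and each frontier circle cuts off a disk or a boundary collar from $F$. These pieces cannot contain $\hat x$, so they lie outside $N$. Thus $N$ has positive genus, and is a twice-holed torus. Its frontier is not empty, so it contains just one circle of $\partial F$. As $N$ is not planar, the ends of $x$ and $y$ alternate on this circle. Then $\hat x$ and $\hat y$ meet once, and the boundary of a neighborhood of $\hat x\cup\hat y$ misses both. It is essential because $F$ has two boundary circles.
\end{proof}

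The following is a variant of the disk surgery in \cite[Section 11]{MSc}. Allowing the new meridian to cross $\gamma$ once is what makes preliminary boundary compressions unnecessary.

\begin{lem}\label{surgery}
Suppose that some meridian of $V$ misses $\gamma$, and let $a$ be any meridian of $V$ transverse to $\gamma$. Then $V$ has a meridian $e$ which crosses $\gamma$ at most once and misses some component of $a\cap F$.
\end{lem}

\begin{proof}
Let $a$ bound the disk $D\subset V$. Among essential disks $E\subset V$ in general position with $|\partial E\cap\gamma|\leq1$, choose one for which $D\cap E$ has the fewest components. Put $e=\partial E$. An innermost disk exchange shows that $D\cap E$ contains no circles. If it is empty, we are done.

Otherwise an outermost arc cuts off from $D$ a half-disk, which meets $S$ in an arc $w\subset a$ whose interior misses $e$. Surgery on $E$ along this half-disk gives two disks, each meeting $D$ in fewer components than $E$ does. The boundary of each consists of a copy of $w$ and one of the two arcs of $e-\partial w$.

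If $w$ misses $\gamma$, both new boundaries cross $\gamma$ at most once, and at least one is essential. If $w$ crosses $\gamma$ once, one of the new boundaries crosses $\gamma$ exactly once, and so is essential. Both cases contradict the choice of $E$. Hence $w$ crosses $\gamma$ at least twice, and its interior contains a component of $a\cap F$.
\end{proof}

With 11 in place of 9, the next statement is essentially \cite[Fact 4.1]{QZ}.

\begin{lem}\label{unique}
If $\gamma$ is large, then every middle curve is isotopic to $\gamma$, and the splitting is strongly irreducible.
\end{lem}

\begin{proof}
Suppose that a curve $c$, not isotopic to $\gamma$, misses meridians $a$ of $V$ and $b$ of $W$. Keeping $c$ disjoint from $a$ and $b$, put all three in minimal position with $\gamma$. None is isotopic to $\gamma$, so they meet $F$ in essential arcs or curves. Lemma \ref{surgery} gives a meridian $e_V$ of $V$ missing a component $a_0$ of $a\cap F$, and a meridian $e_W$ of $W$ missing a component $b_0$ of $b\cap F$. If $c_0$ is a component of $c\cap F$, consecutive terms of
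\[x=e_V\cap F,\quad a_0,\quad c_0,\quad b_0,\quad y=e_W\cap F\]
are disjoint. So $d_F(\hat x,\hat y)\leq8$ by Lemma \ref{proj}.

If $e_V$ misses $\gamma$, then $\hat x=e_V$. If it crosses $\gamma$ once, then $\hat x$ is the band sum of two copies of $e_V$ along $\gamma$. In both cases $\hat x$ is a meridian of $V$. Likewise $\hat y$ is a meridian of $W$, which contradicts (3).

Finally, a meridian of $V$ disjoint from a meridian of $W$ would itself be a middle curve. It would then be isotopic to $\gamma$, contrary to (1).
\end{proof}

The disks in the next proof are those used by Hempel \cite[Theorems 3.2 and 3.4]{He}. The genus two vertical case appears in \cite[Section 2]{QZ}.

\begin{lem}\label{seifert}
If $M$ is Seifert fibered over a sphere, then no splitting of $M$ has a large curve.
\end{lem}

\begin{proof}
A splitting with a large curve is irreducible by Lemma \ref{unique}, so Fact \ref{ms} applies. We contradict Lemma \ref{unique} by finding two non-isotopic middle curves.

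In the horizontal case, any non-separating curve in $G$ misses an essential arc $\alpha$ of $G$. It then misses the essential disk $\alpha\times I$ in each handlebody. So two curves in $G$ which cross once are both middle curves.

In the vertical case, let $Q$ be one of the squares. The surface $S\cap f^{-1}(Q)$ consists of two copies of $Q$ joined by four bands, one over each side. It is a four-holed sphere, bounded by the fibers over the corners of $Q$. Its interior contains the belt circles of the 1-handles $Q\times[0,\frac12]$ and $Q\times[\frac12,1]$, which are meridians of $V$ and $W$. The four corner fibers are non-trivial in $\pi_1(V)$, so they are middle curves. As they bound a four-holed sphere, they are not all isotopic in $S$.
\end{proof}

\section{A toroidal manifold with a large curve}\label{sec3}

Let $\gamma$ be large, let $A$ be an annular neighborhood of $\gamma$ in $S$, and identify $F$ with $\overline{S-A}$.

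Cut $V$ along an essential disk missing $A$, keep the piece containing $A$, and repeat for as long as possible. The genus drops at each step, so we end with a handlebody $V_0\supset A$ in which no essential disk misses $A$. By sliding each disk off the scars of the earlier ones, we may take the cutting disks to be disjoint disks in $V$ with boundary in $F$. Now shrink $V_0$ slightly, keeping $A$ fixed, so that it misses these disks and $V_0\cap S=A$. Construct $W_0\subset W$ in the same way, and put
\[Y=V_0\cup_A W_0 .\]
Note that $Y$ is fixed before any torus is chosen.

\begin{pro}\label{tori}
Let $T$ be an incompressible torus in $M$. Then $V_0$ and $W_0$ are solid tori, and $\gamma$ winds at least twice around each. Moreover $Y$ is Seifert fibered over a disk with two exceptional fibers, and $T$ is isotopic to $\partial Y$.
\end{pro}

\begin{proof}
By Lemma \ref{unique}, we may place $T$ as in Fact \ref{torus}. Each circle of $T\cap S$ lies in the boundary of an essential annulus on each side. Boundary compressing these annuli shows that it is a middle curve. By Lemma \ref{unique} again, we may assume that $T\cap S$ consists of parallel copies of $\gamma$ in the interior of $A$.

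Now $T$ meets the cutting disks only in circles. Since $T$ is incompressible and handlebodies are irreducible, an isotopy away from $S$ removes these circles. Every annulus of $T\cap V$ or $T\cap W$ has its boundary in $A$, so we may assume that $T\subset Y$.

Let $B$ be one annulus of $T\cap V$, and let $A'\subset A$ be the annulus between its boundary circles. If $B$ were essential in $V_0$, a boundary compression would give an essential disk in $V_0$ missing $\partial B$, and hence one missing $A$. There is no such disk, so $B$ is parallel to an annulus $B'\subset\partial V_0$. As $B$ is essential in $V$, we have $B'\neq A'$. Thus $\partial V_0=A'\cup B'$ is a torus, and $V_0$ is a solid torus. The same holds for $W_0$.

Let $\gamma$ wind $p$ times around $V_0$ and $q$ times around $W_0$. Since $\gamma$ is not a meridian, $p,q\geq1$. The fibration of $A$ by copies of $\gamma$ therefore extends to a Seifert fibration of $Y$ over a disk, in which the two cores have multiplicities $p$ and $q$. If either were 1, then $Y$ would be a solid torus and could not contain $T$. So $p,q\geq2$. In a Seifert manifold over a disk with two exceptional fibers, every incompressible torus is isotopic to a union of fibers, and hence is boundary parallel \cite[Chapter VI]{Ja}. So $T$ is isotopic to $\partial Y$.
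\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

Since a locally large distance two splitting has a large curve, Theorem \ref{thm1} is contained in the following statement.

\begin{thm}\label{main}
Suppose that $V\cup_SW$ has a large curve $\gamma$. Then either $M$ is hyperbolic, or all of the following hold:

(1) $\partial Y$ is the unique incompressible torus in $M$ up to isotopy;

(2) $Y$ is Seifert fibered over a disk with two exceptional fibers;

(3) $X=\overline{M-Y}$ is hyperbolic.
\end{thm}

\begin{proof}
By Haken's lemma \cite{Ha}, every splitting of a reducible manifold is reducible. So $M$ is irreducible by Lemma \ref{unique}. If $M$ has no incompressible torus, it is hyperbolic by Fact \ref{geom} and Lemma \ref{seifert}.

Otherwise Proposition \ref{tori} gives (1) and (2). In particular $\partial X$ is incompressible in $M$, so $X$ is irreducible. An incompressible torus in the interior of $X$ is incompressible in $M$, so by (1) it is isotopic to $\partial X$. Disjoint isotopic incompressible surfaces cobound a product \cite[Proposition 5.4]{Wa}, and here the product lies in $X$. Thus Fact \ref{geom} applies to $X$, and it remains to prove the following.

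\begin{clm}
$X$ is not Seifert fibered over a disk.
\end{clm}

Suppose that it is. The frontier of $V_0$ in $V$ is an incompressible annulus $A_V$, so $V'=\overline{V-V_0}$ is a handlebody with boundary $F\cup A_V$. Define $A_W$ and $W'$ likewise. Then
\[X=V'\cup_FW',\qquad \partial X=A_V\cup A_W .\]
Infinitely many slopes on $\partial X$ cross the core of $A_V$ once. Choose one which is not the slope of the Seifert fibers of $X$, and let $M'$ be the Dehn filling of $X$ along it. Then $M'$ is Seifert fibered over a sphere.

The annuli $A_V$ and $A_W$ are longitudinal in the filling solid torus, so they are parallel across it. Collapsing this product identifies $A_V$ with $A_W$, and shows that $V'\cup W'$ is a genus $g$ Heegaard splitting of $M'$. Let $\gamma'$ be the core of $A_V$. Cutting the new Heegaard surface along $\gamma'$ gives $F$ again.

Since $V'\subset V$ and $W'\subset W$, a circle in $F$ which bounds a disk in $V'$ or $W'$ also bounds one in $V$ or $W$, respectively. So $\gamma'$ inherits conditions (1) and (3) of Definition \ref{large} from $\gamma$. The cutting disks of Section \ref{sec3} lie in $V'$ and $W'$, which gives condition (2). Hence $\gamma'$ is large, contradicting Lemma \ref{seifert} for $M'$. This proves the claim and the theorem.
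\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\begin{proof}
If $M$ is not hyperbolic, then $\gamma$ is cabled on both sides by Theorem \ref{main} and Proposition \ref{tori}.

Conversely, let $\gamma$ be cabled on both sides. Shrink the two solid tori as in Section \ref{sec3}. Their union along $A$ is a Seifert manifold $Y$ over a disk with two exceptional fibers, so $\partial Y$ is incompressible in $Y$. Suppose that $M$ is hyperbolic. Then $\partial Y$ compresses outside $Y$, and the resulting sphere bounds a ball. So either $\overline{M-Y}$ is a solid torus or $Y$ lies in a ball.

In the first case $M$ is a Dehn filling of $Y$. It is then Seifert or a connected sum of lens spaces, a contradiction.

In the second case the core $K$ of the solid torus in $V$ lies in a ball. As $M\neq S^3$, the exterior of $K$ is reducible. Removing a neighborhood of $K$ turns $V$ into a compression body, so $S$ is a Heegaard surface of this exterior. Haken's lemma, which also holds for manifolds with boundary \cite[Lemma 1.1]{CG}, now gives a common meridian of $V$ and $W$. This contradicts Lemma \ref{unique}.
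\end{proof}

\end{document}
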